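# Threshold of small-scale spatiotemporal instabilities in a large magneto-optical trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unstable regimes of a large six-beam magneto-optical trap have been mapped by experiments and simulations. We derive a three-dimensional instability analytically from the microscopic model of the trap, in the limit of a weak magnetic field gradient and an optically thin cloud. The shadow cast in one pair of beams changes the saturation of the atoms, and so upsets the balance of forces transverse to that pair. Density waves can grow only if the resulting drift speed exceeds the thermal speed. The growing waves are sheets travelling along a beam axis and filaments parallel to one. Their threshold is an optical thickness that does not depend on atom number or gradient. We give a closed-form lower bound on it, which is attained when the slow circulation of the cloud is neglected, and we show that this circulation cannot remove the instability. For rubidium the bound is 0.6–0.9, with no adjustable parameter.

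## I. Introduction

The magneto-optical trap (MOT) [1] is the standard source of cold atoms. At large atom number $N$ it becomes a collective system. The attenuation of the beams compresses the cloud [2], while the reabsorption of scattered photons produces a Coulomb-like repulsion [3]. Close to resonance, such a cloud oscillates spontaneously even when its six beams are balanced [4].

Gaudesius *et al.* measured the threshold of this instability [5]. They then mapped its regimes as a function of the detuning $\delta$ and the field gradient $\nabla B$ [6]. At low gradient they found a "turbulent" regime, with small filaments moving inside a nearly stationary envelope. Their simulations reproduce these observations qualitatively, and the measured optical thickness at threshold is of order one [7]. The turbulent regime was later characterized by structure functions, without an analytical model [8].

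Existing theories address other situations. Those of Refs. [4,9] are one-dimensional or spherically symmetric, and the criterion of Ref. [4] does not give the measured dependence on $N$ [5]. Reference [10] treats driven global oscillations. The photon-bubble model [11,12] produces small structures, but it describes the light by diffusion and does not resolve the six beams. Romain *et al.* developed a kinetic description of the MOT [13] and showed that cross-saturation between beams matters for its static properties [14].

We show here that cross-saturation makes short density waves unstable, and we obtain their geometry, growth rate and threshold. The mechanism is of the roll-wave type described by Whitham [15], in which a kinematic wave outruns the sound wave.

The wave equation of Sec. III is a leading-order asymptotic result, and we give the orders of the neglected terms. The bounds of Sec. IV are exact for that equation. We do not treat slow deformations of the whole cloud, which dominate the two other regimes of Ref. [6].

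## II. Model and Stationary Cloud

We use the two-level model of Ref. [5], Eqs. (2)–(5), with an isotropic Zeeman gradient $\mu\propto\nabla B$. The two beams along axis $j$ have intensities $I_j^\pm$ and cross sections

$$
\sigma_j^\pm=\frac{\sigma_0}{1+S+4(\delta\mp kv_j\mp\mu r_j)^2/\Gamma^2},\qquad S=\sum_{j,\pm}\frac{I_j^\pm}{I_{\rm sat}}. \tag{1}
$$

They are attenuated according to $\pm\partial_jI_j^\pm=-I_j^\pm\int\sigma_j^\pm f\,d^3v$. The atomic distribution $f$ obeys a Fokker–Planck equation with isotropic momentum diffusion and the force

$$
\mathbf F=\sum_j\frac{\sigma_j^+I_j^+-\sigma_j^-I_j^-}{c}\,\mathbf e_j+\int\sigma_R\big(S(\mathbf r),S(\mathbf r')\big)\frac{P(\mathbf r')\,(\mathbf r-\mathbf r')}{4\pi c\,|\mathbf r-\mathbf r'|^3}\,d^3r'. \tag{2}
$$

Here $P$ is the scattered power per unit volume. The reabsorption cross section $\sigma_R$ is the overlap of the Mollow absorption and emission spectra [16] at detuning $\delta<0$.

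For the incident intensity $I$ per beam, with $S=6I/I_{\rm sat}$, we define

$$
D=1+S+\frac{4\delta^2}{\Gamma^2},\quad \sigma_L=\frac{\sigma_0}{D},\quad F_0=\frac{\sigma_LI}{c},\quad a=\frac{8|\delta|}{\Gamma^2D},\quad \theta=\frac SD .
$$

We assume $\alpha=\sigma_R/\sigma_L>1$. We write $\theta_R$ and $\theta_E$ for $-\partial\ln\sigma_R/\partial\ln S$, taken with respect to the saturation of the absorber and of the emitter respectively.

In a thin uniform sphere of density $n$, the force is

$$
\mathbf F=2F_0\left(-ak\mathbf v-a\mu\mathbf r-n\sigma_L\mathbf r+\alpha n\sigma_L\mathbf r\right). \tag{3}
$$

The four terms are friction, trapping, shadow and reabsorption. Equilibrium requires $n\sigma_L=a\mu/(\alpha-1)$ [3]. For a cloud of radius $R$, the optical thickness $b=2n\sigma_LR$ therefore satisfies

$$
b^3=\frac6\pi N\sigma_L\left(\frac{a\mu}{\alpha-1}\right)^2. \tag{4}
$$

Let $\gamma=2F_0ak/m$ be the friction rate, $v_T=\sqrt{k_BT/m}$ the thermal speed, and $\ell=v_T/\gamma$. Our two small parameters are

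$$
\eta=akv_T,\qquad w^2=\frac{2F_0n\sigma_L(3\alpha-2)}{m\gamma^2}=\frac{3\alpha-2}{\alpha-1}\,\frac{\mu}{k\gamma}. \tag{5}
$$

The first compares the Doppler width with the linewidth. The second is proportional to $\nabla B$. We take $b=O(\eta^{1/2})$, which will turn out to be the scale of the threshold. Then $\ell/R=O(bw^2)$. The edge of the cloud has the thickness of a Debye length, of order $\ell/w$, and fills a negligible fraction of the volume.

The shadow force is in general not a gradient and can sustain currents [17]. Appendix A shows that, at second order in $b$, the stationary cloud carries a circulation

$$
\mathbf u=\frac{b^2}{4\eta}\,v_T\,\tilde{\mathbf u}(\mathbf r/R), \tag{6}
$$

where the field $\tilde{\mathbf u}$ depends only on $\delta$ and $I$. This flow is formally of order $v_T$, so we keep it.

## III. Dynamics of Short Waves

Consider a perturbation $\delta n=n\rho(\mathbf r)\,e^{i\mathbf q\cdot\mathbf r+\gamma pt}$, with $K=q\ell$ fixed and $\rho$ varying on the scale $R$. We look for fast instabilities, meaning those whose growth rate remains a finite fraction of $\gamma$ as $\eta,w\to0$. We compute in turn the response of the light, of the force and of the atoms.

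**Light.** A beam that is not perpendicular to $\mathbf q$ crosses many crests. Its relative modulation is only $O(b\rho/qR)$.

A beam perpendicular to $\mathbf q$ runs along a crest and accumulates its shadow. At any point, the two beams of such a pair have crossed complementary parts of the same chord, so

$$
\delta I_j^++\delta I_j^-=-In\sigma_L\int\rho\,dr_j ,
$$

where the integral covers the whole chord. Changes of the cross sections correct this by a relative amount $O(b)$, because $\delta S/S$ and $ak\,\delta v_j$ are both $O(b\rho)$. Hence

$$
\frac{\delta S}{S}=-\frac b{12}\,\mathcal L\rho,\qquad \mathcal L\rho=\sum_{j:\ q_j=0}\int\rho\,\frac{dr_j}{R}. \tag{7}
$$

There are three cases.

- If no beam is perpendicular to $\mathbf q$, then $\mathcal L=0$.
- If one pair is, $\mathcal L$ couples the points of a chord. Superpositions of these waves are elongated along that pair, and we call them *filaments*.
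- If two pairs are, $\mathbf q$ lies along the third axis and $\mathcal L$ couples the points of a disc. We call these waves *sheets*.

Wave vectors slightly tilted from these directions are included through the spatial dependence of $\rho$.

**Force.** The beams that push along $\hat{\mathbf q}$ keep their intensities, but they act on atoms whose saturation has changed. The three static forces in Eq. (3) respond differently. The trapping force varies as $D^{-2}$, the shadow force as $D^{-1}$, and the reabsorption force as $\sigma_R$. Using the equilibrium condition, their sum changes by $-2F_0n\sigma_L\chi\,\mathbf r\,\delta S/S$, where

$$
\chi=\alpha\theta_R-2\theta(\alpha-1)-\theta . \tag{8}
$$

Appendix B evaluates $\chi$. It is nonzero in general, and reduces to $\theta$ at low saturation. Since $m\gamma v_T=2F_0\eta$, we obtain

$$
\hat{\mathbf q}\cdot\delta\mathbf F=m\gamma v_T\,\mathcal M\rho,\qquad \mathcal M=\frac{\chi b^2}{24\eta}\,\frac{\hat{\mathbf q}\cdot\mathbf r}{R}\,\mathcal L. \tag{9}
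$$

The factor $\hat{\mathbf q}\cdot\mathbf r$ is constant on the chord or disc, so $\mathcal M$ is a self-adjoint operator there. Its norm $M$ is a Mach number: the induced drift speed per unit density modulation, divided by $v_T$.

The remaining forces are of higher order. The usual shadow and reabsorption forces have a total divergence $6F_0(\alpha-1)n\sigma_L\rho=O(w^2)\,m\gamma^2\rho$. The force along a shadowed beam, of order $F_0b\rho$, displaces atoms by $O(w^2R\rho)$ in a time $1/\gamma$. Its effects through the edge and through the gradient of $\mathbf u$ are therefore also $O(w^2)$. Modulations of the friction and diffusion coefficients give corrections $O(b)$.

**Atoms.** The friction is linear because $\eta\ll1$. An impulse $\delta\mathbf F\,dt$ thus shifts the position of an atom, a time $t$ later, by $\delta\mathbf F\,dt\,(1-e^{-\gamma t})/m\gamma$, whatever its thermal velocity.

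Meanwhile the atom moves by $\mathbf ut$, plus a Gaussian displacement of variance $2\ell^2(\gamma t-1+e^{-\gamma t})$ per axis. This motion multiplies the wave by $e^{-i\mathbf q\cdot\mathbf ut}\Phi(\gamma t)$, where

$$
\Phi(\tau)=\exp\left[-K^2(\tau-1+e^{-\tau})\right].
$$

The relative density change is minus the divergence of the mean shift. Summing over past impulses, with $U=\hat{\mathbf q}\cdot\mathbf u/v_T$, gives the wave equation

$$
Z(p+iKU)\,\rho=-iK\mathcal M\rho,\qquad \frac1{Z(p)}=\int_0^\infty e^{-p\tau}(1-e^{-\tau})\,\Phi(\tau)\,d\tau. \tag{10}
$$

No fluid closure has been used.

## IV. Instability Threshold

Define two optical thicknesses,

$$
b_f=\sqrt{\frac{24\eta}{|\chi|}},\qquad b_s=\sqrt{\frac2\Lambda}\;b_f , \tag{11}
$$

where $\Lambda$ is the norm of $\mathcal L$ on a disc of radius $R$. We will show that $0.748<b_s/b_f<0.768$ and that Eq. (10) has the following properties.

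1. Whatever the circulation, no sheet grows for $b<b_s$ and no filament grows for $b<b_f$. Waves of other orientations never grow.
2. If the circulation is neglected, both bounds are sharp. Sheets grow for every $b>b_s$, and filaments for every $b>b_f$.
3. With the circulation (6), filaments grow for every $b>b_f\sqrt{\sinh s/s}$. The finite number $s$, given in Eq. (18), depends only on $\delta$ and $I$.

Both $U$ and $\mathcal M$ are proportional to $b^2/\eta$. It follows that the onset $b_c$ of fast instability obeys

$$
b_s\le b_c\le b_f\sqrt{\sinh s/s}, \tag{12}
$$

and that $b_c^2/\eta$ is a function of $\delta$ and $I$ alone.

### IV.a. Mach numbers

We now measure positions in units of $R$. On a chord at distance $d$ from the center, $\mathcal L$ has norm $2\sqrt{1-d^2}$ and $|\hat{\mathbf q}\cdot\mathbf r|\le d$. On a disc at distance $d$, the norm is $\Lambda\sqrt{1-d^2}$ and $|\hat{\mathbf q}\cdot\mathbf r|=d$. Both products are largest at $d=1/\sqrt2$, so

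$$
M_{\max}=(b/b_f)^2\ \ \text{for filaments},\qquad M_{\max}=(b/b_s)^2\ \ \text{for sheets}. \tag{13}
$$

The trial function $\rho=1$ on the unit disc gives $\Lambda\ge32/(3\pi)$.

For the upper bound, write $\mathcal L=A^*A$ with $A\rho=(\int\rho\,dz,\int\rho\,dy)$. On sums and differences of the two components, $AA^*$ acts as $2h\pm C$. Here $h(y)=\sqrt{1-y^2}$ and $(Cg)(y)=\int_{-h(y)}^{h(y)}g$.

The kernel of $C$ is symmetric and nonnegative. Schur's test therefore gives $\Lambda\le\sup\,[(2h+C)h]/h$. With $|y|=\sin\phi$,

$$
\left(2+\tfrac\pi2\right)h-(2h+C)h=\left(2+\tfrac\pi2\right)\cos\phi-2\cos^2\phi-\sin\phi\cos\phi-\tfrac\pi2+\phi .
$$

This function vanishes at $\phi=0$ and $\pi/2$. Its derivative, $\sin\phi\,(4\cos\phi+2\sin\phi-2-\pi/2)$, changes sign once, from positive to negative. The function is thus nonnegative, and

$$
32/(3\pi)\le\Lambda\le2+\pi/2 .
$$

Since $C$ is compact and $2h\le2<\Lambda$, the number $\Lambda$ is an isolated eigenvalue.

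### IV.b. Stability below unit Mach number

We first write $Z$ as a continued fraction, a standard tool for the Kramers equation [18]. Let $J_n=\int_0^\infty e^{-p\tau}(1-e^{-\tau})^n\Phi\,d\tau$. Integration by parts gives

$$
pJ_0+K^2J_1=1,\qquad (p+n)J_n+K^2J_{n+1}=nJ_{n-1}\quad(n\ge1).
$$

With $\Sigma_n=K^2J_n/J_{n-1}$, these relations become

$$
Z(p)=K^2+p\,(p+1+\Sigma_2),\qquad \Sigma_n=\frac{nK^2}{p+n+\Sigma_{n+1}}. \tag{14}
$$

For $\operatorname{Re}p\ge0$, the $n$th map preserves the right half-plane and has Lipschitz constant at most $K^2/n$ there. The truncated fractions therefore converge uniformly. Their limit is $\Sigma_2$, because for real $p>0$ the $J_n$ are positive and successive truncations bracket $\Sigma_2$. In particular, $\operatorname{Re}\Sigma_2\ge0$ and $|\Sigma_2|\le K^2$.

On the imaginary axis $p=-i\omega$, downward induction in the truncated fractions gives $|\arg\Sigma_n|\le\arctan(|\omega|/n)$. Writing $\Sigma_2=\Sigma'+i\Sigma''$, we thus have $|\Sigma''|\le|\omega|\Sigma'/2$. It follows that

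$$
\operatorname{Re}Z+(\operatorname{Im}Z)^2=K^2-\omega^2+\omega\Sigma''+\omega^2(1+\Sigma')^2\ge K^2,
$$

and hence

$$
\left|Z+\tfrac12\right|^2\ge K^2+\tfrac14 . \tag{15}
$$

The function $Z+\frac12$ has no zero in $\operatorname{Re}p\ge0$. It is positive at $p=0$, and elsewhere $(Z+\frac12)/p$ has a positive real part. It also diverges at infinity. The maximum principle, applied to its inverse, extends Eq. (15) to the whole half-plane.

Now rewrite Eq. (10) as

$$
\rho=\left[Z(p+iKU)+\tfrac12\right]^{-1}\left(\tfrac12-iK\mathcal M\right)\rho .
$$

Since $U$ is real and $\mathcal M$ is self-adjoint, the operator on the right has a norm of at most

$$
\sqrt{\frac{1+4K^2M^2}{1+4K^2}} .
$$

For $M<1$ it is a strict contraction, so there is no spectrum with $\operatorname{Re}p\ge0$. Together with Eq. (13), this proves property 1.

The integral in Eq. (10) also gives $|Z|\ge Z(0)=K^2$. Any growing wave therefore has $K\le M$.

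### IV.c. Instability

Put $p=-iK\lambda$ and $Y=\lambda-U$. By Eq. (14), the wave equation becomes

$$
\left[Y+iK(1-Y^2)+O(K^2)\right]\rho=\mathcal M\rho . \tag{16}
$$

For bounded $U$, the bracket is analytic in $\lambda$ and $K$ near $K=0$.

Let $\lambda_0$ be a simple isolated eigenvalue of the self-adjoint operator $U+\mathcal M$, with normalized eigenfunction $\rho_0$. The implicit function theorem continues it to small $K$. Projecting Eq. (16) on $\rho_0$ and using $(\lambda_0-U)\rho_0=\mathcal M\rho_0$, we find

$$
p=-iK\lambda_0+K^2\left(\|\mathcal M\rho_0\|^2-1\right)+O(K^3). \tag{17}
$$

When $U=0$, the equation is scalar on each eigenfunction of $\mathcal M$. The dominant one has $\operatorname{Re}p=K^2(M^2-1)+O(K^3)$. This proves property 2.

To include the circulation, take the chord $x=y=1/2$, $z=t/\sqrt2$, with $|t|\le1$. Choose $\hat{\mathbf q}=\operatorname{sgn}(\chi)\,(1,1,0)/\sqrt2$. Then $\mathcal M\rho=M\langle\rho\rangle$, where $M=(b/b_f)^2$ and the brackets denote the average along the chord.

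By Appendix A, $U$ is even in $t$ and smooth on the closed chord. Let $W=\max|dU/dt|$ and

$$
s=\frac W{2M}=\frac3{|\chi|}\max_t\left|\frac{d}{dt}\,\hat{\mathbf q}\cdot\tilde{\mathbf u}\right|. \tag{18}
$$

This number does not depend on $b$ or $\eta$. A constant $U$ only shifts the frequency, so we assume $W>0$.

The eigenvalue equation of $U+\mathcal M$ is $M\langle1/Y\rangle=1$. Its left side decreases to zero as $\lambda\to\infty$. It diverges as $\lambda\downarrow\max U$, because $U$ is Lipschitz. There is thus one simple isolated eigenvalue above $\max U$. Its eigenfunction is proportional to $1/Y$, which gives $\|\mathcal M\rho_0\|^2=1/\langle Y^{-2}\rangle$.

Let $Y_*$ be the increasing rearrangement of $Y$ on $0\le t\le1$. Its slope is at most $W$. We compare it with

$$
Y_1=\frac{W}{e^{2s}-1}+Wt ,
$$

which also satisfies $M\langle1/Y_1\rangle=1$.

The difference $Y_*-Y_1$ is nonincreasing. Hence $1/Y_*-1/Y_1$, whose mean is zero, can change sign only from negative to positive. Multiplying it by the decreasing function $1/Y_*+1/Y_1$ and averaging gives

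$$
\langle Y^{-2}\rangle\le\langle Y_1^{-2}\rangle=\frac{4\sinh^2s}{W^2}.
$$

Therefore $\|\mathcal M\rho_0\|\ge Ms/\sinh s$. Equation (17) now proves property 3.

### IV.d. Wavelength at onset

At $w=0$ the instability starts at $K\to0$. A finite gradient selects a wavelength. We compute it for filaments along $z$, neglecting the circulation.

For $K^2$ of order $w$, the edge is smooth on the scale of the wavelength. The atomic response of Sec. III then reads $Z\,\delta n=-\nabla\cdot(n\,\delta\mathbf F)/m\gamma^2$, with variable $n$. Integrating along the chord removes the $z$ derivative.

Reabsorption and the two transverse shadows contribute $2F_0\sigma_L(3\alpha-2)\,\delta n$ to the transverse divergence of the force. The edge carries a fraction $O(w^2/K)$ of the column perturbation, because $|Z|\simeq K$ at onset. The dispersion relation is therefore

$$
Z(p)+w^2+iKM=O(w^4/K).
$$

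A neutral wave $p=-i\omega$ has $KM\simeq\omega(1+\Sigma')$ and $\omega^2-\omega\Sigma''\simeq K^2+w^2$. Equation (14) gives $\Sigma'=K^2+O(w^2)$ and $\Sigma''/\omega=K^2/2+O(w^2)$. Hence

$$
M^2=1+\frac{w^2}{K^2}+\frac52K^2+O(w^2).
$$

Minimizing over $K$ yields

$$
\left(\frac b{b_f}\right)^4=1+\sqrt{10}\,w+O(w^2),\qquad \frac{2\pi}{q}\simeq2\pi\left(\frac52\right)^{1/4}\frac{\ell}{\sqrt w}. \tag{19}
$$

## V. Phase Diagram

Equations (4) and (11) give two lines in the $(\delta,\nabla B)$ plane:

$$
N\mu^2=\frac{\pi(\alpha-1)^2}{6\sigma_La^2}\;b_{s,f}^3 . \tag{20}
$$

They separate a region without fast instability, a region where only sheets can grow, and a region where filaments can grow too.

Table I evaluates them for the $^{87}$Rb trap of Refs. [5,6], with $N=1.5\times10^{10}$ and $S=18$. We use the temperature of 200 μK quoted in Ref. [8]. For $\mu$ we take the average over the three axes, $\frac23\times2\pi\times1.4\ {\rm MHz/G}\times\nabla B$.

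| $-\delta/\Gamma$ | $\alpha$ | $\chi$ | $b_s$ | $b_f$ | $\nabla B_s$ (G/cm) | $\nabla B_f$ (G/cm) |
|---|---|---|---|---|---|---|
| 1.75 | 1.16 | 0.582 | 0.56 | 0.74 | 0.6 | 0.9 |
| 2.00 | 1.43 | 0.475 | 0.62 | 0.82 | 2.0 | 3.0 |
| 2.25 | 1.70 | 0.388 | 0.69 | 0.91 | 3.9 | 5.9 |
| 2.50 | 1.96 | 0.319 | 0.76 | 1.00 | 6.5 | 10 |
| 3.00 | 2.43 | 0.222 | 0.89 | 1.18 | 14.5 | 22 |

*Table I. Values of Eqs. (11) and (20), with $\Lambda=3.5$.*

Comparing these values with experiment is an extrapolation, because neither $b$ nor $w$ is small there. On the filament line, the first two rows have $w\approx0.5$ and $0.8$. Equation (19) then raises the thickness to about 0.9 and 1.1, and gives a wavelength near 0.7 mm in a cloud of radius 9 mm. With this reservation, we make three comparisons.

First, the threshold thickness has the observed order of magnitude [7], and the unstable side is the one closer to resonance. The mean slope of the sheet line is $0.09\,\Gamma$ per G/cm, against a measured $0.14$ [5]. At fixed gradient, it gives roughly $|\delta|\propto N^{0.10}$ between $2\Gamma$ and $3\Gamma$. The measured exponent is $0.17$, while the criterion of Ref. [4] with measured cloud sizes gives $0.36$ [5].

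Second, the threshold detuning depends on $N$ and $\nabla B$ only through $N(\nabla B)^2$, with or without circulation. Its derivative with respect to $\ln\nabla B$ must then be twice that with respect to $\ln N$. At 7.2 G/cm, the data of Ref. [5] give $1.0\,\Gamma$ for the former. The latter is roughly $\Gamma$ per decade, or $0.43\,\Gamma$. This agrees with a threshold at fixed optical thickness, although it does not single out our mechanism.

Third, the waves grow at a rate of order $\gamma$, while the envelope evolves at a rate of order $w^2\gamma$. Small structures thus develop inside an almost frozen envelope when the gradient is low, as in the turbulent regime of Ref. [6]. This identification is qualitative. The images of that regime were taken at $\delta=-\Gamma$, whereas our condition $\alpha>1$ requires $|\delta|\gtrsim1.6\,\Gamma$ at this intensity.

## Conclusion

We have derived a small-scale instability of the balanced three-dimensional MOT from its microscopic model. Cross-saturation turns the shadow of a density wave into a transverse drift, and the wave can grow once this drift beats thermal motion. The onset occurs at an optical thickness proportional to $\sqrt{akv_T}$ and independent of $N$ and $\nabla B$.

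The mechanism can be tested by time-resolved imaging. When the circulation is weak and $\chi>0$, the first waves should be sheets perpendicular to a beam axis. They should appear at $R/\sqrt2$ from the center and move outward at about the thermal speed.

Several questions remain. We have not evaluated $s$, so with circulation the tabulated thicknesses are lower bounds. The analysis is local and linear, and does not decide whether the waves are self-sustained or amplified from noise. Slow deformations of the envelope may become unstable below $b_s$. Finally, a quantitative theory for rubidium must include Zeeman sublevels, the anisotropy of the field, and the Doppler shift of the scattered light.

## Appendix A. Stationary circulation

Set $R=1$ and $\beta=b/2$. Let $h_j=\sqrt{1-r^2+r_j^2}$ be the half-length of the chord along axis $j$, and let $H=\sum_jh_j$. To first order, attenuation lowers $S$ by the fraction $\beta H/3$.

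Write the local absorption coefficient as $\beta(1+\beta g)$. In a cloud symmetric under the three reflections,

$$
I_j^++I_j^-\simeq2I(1-\beta h_j),\qquad I_j^+-I_j^-\simeq-2I\beta\left[r_j(1-\beta h_j)+\beta\int_0^{r_j}g\,dr_j\right].
$$

At this order the Zeeman corrections to the two optical depths are equal, and they cancel in the difference.

Inserting these expressions in Eq. (2), the second-order static force is $2F_0\beta^2\tilde{\mathbf u}$, with

$$
\tilde{\mathbf u}=\mathbf X+\nabla\varphi,\qquad X_j=\alpha r_jh_j+\frac\chi3r_jH-\int_0^{r_j}g\,dr_j .
$$

Balancing this force against friction gives Eq. (6).

The potential $\varphi$ comes from the change in the source of scattered light, and obeys $\nabla^2\varphi=3\alpha g+\alpha(\theta_E-1)H$. Stationarity requires $\nabla\cdot\tilde{\mathbf u}=0$. Using $\mathbf r\cdot\nabla h_j=h_j-1/h_j$, we find

$$
3(\alpha-1)\,g=\frac\chi3\sum_j\frac1{h_j}-\left(\alpha\theta_E+\frac{4\chi}3\right)H .
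$$

A displacement of the surface of order $\beta$ supplies the harmonic part of $\varphi$. It is fixed by the condition $\mathbf r\cdot\tilde{\mathbf u}=0$ at $r=1$. Thus $\varphi$ solves a Neumann problem, and $\tilde{\mathbf u}$ is the Helmholtz projection of $\mathbf X$ in the ball.

The field $\mathbf X$ is bounded. Indeed, the integrals of the $1/h_j$ are arcsines or the ratios $r_j/h_j$, and $|r_j|\le h_j$. The projection therefore exists, is unique, and has the reflection symmetries.

Moreover, $\mathbf X$ is smooth on the closed ball except on the three circles $r=1$, $r_j=0$. By elliptic regularity, so is $\tilde{\mathbf u}$. The chord of Sec. IV.c avoids these circles, so $s$ is finite.

## Appendix B. Reabsorption cross section

Set $\Gamma=1$. Let $y(t)$ be the inverse Laplace transform of $1/(p^3+2p^2+A_1p+A_0)$, where $A_0=D/4$ and $A_1=(D+S+4)/4$. Mollow's results [16] give the normalized emission correlation and the real part of the absorption correlation as

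$$
G_E=1-\theta+\theta\left[\ddot y+2\dot y+(1+S/4)\,y\right],
$$

$$
G_A=(1-\theta)\,\ddot y+\left(\tfrac32-2\theta\right)\dot y+\tfrac12(1-\theta)\,y .
$$

We mark emitter quantities by a bar. Then

$$
\frac{\sigma_R}{\sigma_0}=\frac12\int_0^\infty\bar G_EG_A\,dt=\frac{(1-\bar\theta)(1-\theta)}D+\frac{\bar\theta}2\,\mathcal O .
$$

Integration by parts, with $y(0)=\dot y(0)=0$ and $\ddot y(0)=1$, gives $\mathcal O=\sum_{n=0}^4c_nm_n$. Here $m_n=\int_0^\infty\bar y\,y^{(n)}dt$ and

$$
\sum_nc_nz^n=\left(z^2-2z+1+\bar S/4\right)\left[(1-\theta)z^2+\left(\tfrac32-2\theta\right)z+\tfrac12(1-\theta)\right].
$$

The differential equations for $y$ and $\bar y$ yield, for $n=0,1$,

$$
m_{n+3}+2m_{n+2}+A_1m_{n+1}+A_0m_n=0,\qquad m_{n+3}-2m_{n+2}+\bar A_1m_{n+1}-\bar A_0m_n=0 .
$$

Integrating the derivative of $\ddot{\bar y}\,\ddot y$ adds a fifth relation,

$$
4m_4+(A_1-\bar A_1)m_3+(A_0+\bar A_0)m_2=1 .
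$$

At $\bar S=S$, with $Q=D+2S+8$, the solution is

$$
m_0=\frac{16}{DQ},\qquad m_2=-\frac2Q,\qquad m_4=\frac{D+S+4}{2Q},\qquad m_1=m_3=0 .
$$

The derivatives with respect to the saturation of the absorber are

$$
m_0'=-\frac{m_0}2\left(\frac1D+\frac3Q\right),\qquad m_1'=\frac{m_2-m_0}Q,\qquad m_2'=\frac3{Q^2},
$$

$$
m_3'=-\frac{m_2+Dm_1'}8,\qquad m_4'=\frac{1-3m_4}{2Q}.
$$

Together with $\theta'=(1-\theta)/D$, they determine $\mathcal O'$. Finally,

$$
\alpha=(1-\theta)^2+\frac S2\,\mathcal O,\qquad \alpha\theta_R=2\theta(1-\theta)^2-\frac{S^2}2\,\mathcal O' .
$$

At low saturation, Eq. (8) gives $\chi=\theta+O(S^2)$. For $S=18$ and $\delta=-2\Gamma$, one finds $\mathcal O=0.13305$ and $\mathcal O'=-0.00736$. Hence $\alpha=1.433$, $\alpha\theta_R=1.435$ and $\chi=0.475$.
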